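\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\theoremstyle{definition}
\newtheorem{eg}[thm]{Example}
\newcommand{\PW}{{}^{P}W}
\newcommand{\w}{\underline{w}}
\newcommand{\uu}{\underline{u}}
\newcommand{\y}{\underline{y}}
\newcommand{\z}{\underline{z}}
\newcommand{\spot}{\mathsf{spot}}
\newcommand{\add}{\mathsf{a}}
\newcommand{\rem}{\mathsf{r}}
\newcommand{\te}{\mathbf{e}}
\newcommand{\tf}{\mathbf{f}}
\newcommand{\qbin}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Sym}{Sym}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}

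\begin{document}

\title{The classification of BGG resolutions in anti-spherical Hecke categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine which simple modules of an anti-spherical Hecke category have a BGG resolution, for every Coxeter group, every parabolic subgroup and every field. The criterion is that certain explicit polynomials factor as products of coroots. We solve this criterion in all types. In finite type it is a smoothness condition on a Schubert variety. For an infinite irreducible Coxeter group of rank at least three, the only solution is the module resolved by Bowman--Hazi--Norton, and no other row of the inverse parabolic $p$-Kazhdan--Lusztig matrix has the shape of the Weyl--Kac formula.
\end{abstract}
\maketitle

\section*{Introduction}

Weyl's character formula writes a simple module as an alternating sum of standard modules, and the resolution of Bernstein--Gelfand--Gelfand \cite{BGG} lifts this identity to an exact sequence. Bowman--Hazi--Norton \cite{BHN} carried both statements over to the anti-spherical Hecke category $\mathcal H_{P\backslash W}$ of a Coxeter group $W$ and a parabolic subgroup $P$. In characteristic $p\neq2$ they resolved the simple module $L(1)$, and so computed the first row of the inverse parabolic $p$-Kazhdan--Lusztig matrix. They also found infinitely many simple modules with no such resolution when $W=\widehat{\mathfrak S}_2$ and $p>0$. We determine exactly which simple modules their theorem extends to.

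Let $\Bbbk$ be any field, of characteristic $p\geq0$. The standard modules $\Delta(x)$ and the simple modules $L(x)$ are labelled by the minimal coset representatives $x\in\PW$. A \emph{BGG resolution} of $L(x)$ is an exact sequence $\cdots\to X_1\to X_0\to L(x)\to0$ in which $X_i$ is a direct sum of modules $\Delta(w)$ with $\ell(w)=\ell(x)+i$. We put no restriction on the multiplicities or the maps. For every $x$ we construct a candidate, the complex $C(x)$ with terms
\[
C_i(x)=\bigoplus_{\substack{w\in\PW,\ w\geq x\\ \ell(w)=\ell(x)+i}}\Delta(w)\langle i\rangle .
\]

Let $\w=s_1\cdots s_n$ be a reduced word for an element $w\geq x$. Its reflections and coroots are $t_i=s_1\cdots s_i\cdots s_1$ and $\beta_i=s_1\cdots s_{i-1}(\alpha_{s_i}^\vee)$. For $I\subseteq\{1,\dots,n\}$ let $\w_I$ be the corresponding subword and put $\beta_I=\prod_{i\in I}\beta_i$. Let $N_x(w)$ be the set of reflections $t$ with $tw\not\geq x$; each of them is one of the $t_i$. We define two polynomials over $\Bbbk$,
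\[
\xi^x(\w)=\sum_{\w_I\text{ a reduced word for }x}\beta_I,
\qquad\qquad
\nu^x(\w)=\prod_{t_i\in N_x(w)}\beta_i .
\]
The first is the localisation formula of Andersen--Jantzen--Soergel and Billey \cite{AJS,Bil}, written in coroots.

\begin{thmA}
For $x\in\PW$ the following are equivalent.
\begin{enumerate}
\item $L(x)$ has a BGG resolution.
\item $C(x)$ is a resolution of $L(x)$.
\item For every $w\geq x$ in $W$, and one (equivalently, every) reduced word $\w$ for $w$,
\begin{equation}\tag{$\star$}
\xi^x(\w)\in\Bbbk^\times\cdot\nu^x(\w).
\end{equation}
\end{enumerate}
In this case every BGG resolution of $L(x)$ is isomorphic to $C(x)$, and
\begin{equation}\tag{WK}
[L(x)]=\sum_{w\in\PW,\ w\geq x}(-v)^{\ell(w)-\ell(x)}[\Delta(w)].
\end{equation}
\end{thmA}

For $x=1$ both polynomials equal $1$. We thus recover \cite[Theorem B]{BHN} with a new proof, which also covers $p=2$. Condition (3) does not involve $P$, and it holds for a product of Coxeter groups exactly when it holds for each factor. For irreducible groups we solve it completely. Here $(a_{st})$ is the Cartan matrix, and the quantum binomial coefficients are recalled in Section \ref{cartan}.

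\begin{thmB}
Let $W$ be irreducible and let $1\neq x\in\PW$.
\begin{enumerate}
\item[(a)] If $W$ is infinite of rank at least $3$, then $L(x)$ has no BGG resolution, and \textup{(WK)} fails.
\item[(b)] Let $W=\langle s,t\rangle$ be dihedral, with $m=m_{st}\leq\infty$, and let $x=sts\cdots$ have length $k$. Then $L(x)$ has a BGG resolution if and only if $\qbin{j}{k}_s\neq0$ in $\Bbbk$ for all $k\leq j<(m+k)/2$.
\item[(c)] Let $W$ be of type $A$, $D$, $E$ or $H$, or of type $B$ or $F$ with $p\neq2$. Then $L(x)$ has a BGG resolution if and only if $w_0x$ is rationally smooth, that is, the Kazhdan--Lusztig polynomials $P_{z,w_0x}$ equal $1$ for all $z\leq w_0x$.
\item[(d)] Let $W$ be of type $B$ or $F$ and let $p=2$. Then $L(x)$ has a BGG resolution if and only if the following holds for each ordered pair $(s,t)$ with $m_{st}=4$ and $a_{st}=0$. The variety $\overline{B^-xB}/B$ is smooth, in the complex simple group with Weyl group $W$ for which $s$ is the reflection in a long root.
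\end{enumerate}
\end{thmB}

One may also ask for resolutions by standard modules which ignore the length function. We call $x$ \emph{regular} if $|N_x(w)|=\ell(x)$ for all $w\geq x$; comparing degrees shows that (3) implies this. We call the realisation \emph{separated} if distinct reflections have non-proportional coroots. The usual realisations in characteristic zero are separated, as are those in (c).

\begin{thmC}
Suppose that $P=1$, or that the realisation is separated, or that $x$ is regular. If $L(x)$ has any resolution by direct sums of standard modules, then it has a BGG resolution. Without these hypotheses the statement fails, already in type $B_3$ with $p=2$.
\end{thmC}

Outside these three cases we do not classify the resolutions which ignore length. In particular, we leave that question open for affine groups of rank at least $3$ when $P\neq1$ and $p>0$.

For semisimple complex Lie algebras, the parabolic form of the BGG resolution is due to Lepowsky \cite{Lep}. Boe--Hunziker \cite{BH} showed that the analogue of $C(x)$ in a regular block of parabolic category $\mathcal O$ is exact precisely for the Kostant modules, and that these correspond to rationally smooth Schubert varieties. Thus (c) is known for Weyl groups over $\mathbb C$. Related criteria for arc algebras and for singular blocks are in \cite{BS,MM}. On the geometric side, $(\star)$ is a form of Kumar's smoothness criterion \cite{Kum} modulo $p$. Juteau--Williamson \cite{JW} proved that this criterion detects $p$-smoothness. The roles of the primes and of binomial coefficients appear in \cite{FW} and in work of Dyer reported in \cite{JW}. For Weyl groups, parts (b)--(d) are therefore what Koszul duality \cite{AMRW,RV} would predict, although we do not use it. We know of no earlier form of Theorem A for general Coxeter groups, or of Theorem B(a) even in characteristic zero. Some further rows of the inverse matrix have been computed for affine groups in characteristic zero, at $v=1$, in \cite{BKK}.

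To prove Theorem A we evaluate $C(x)$ on a deformed Rouquier complex, of the kind introduced by Gorsky--Hogancamp \cite{GH}. At the first weight where exactness might fail, the obstruction is a single square matrix, and an explicit cocycle shows that its determinant is $\xi^x/\nu^x$. Theorem B(a) is proved by reduction to reflection subgroups of rank three.

\section{The diagrammatic Hecke categories}

We fix notation and state the results about Hecke categories that we need.

\subsection{Coxeter systems}
Let $(W,S)$ be a Coxeter system with $S$ finite, and let $T$ be its set of reflections. Let $P$ be generated by $S_P\subseteq S$. We write $y\lessdot w$ for a cover in the Bruhat order, and $\uu\setminus i$ for the word $\uu$ with its $i$th letter deleted. Every Bruhat interval of length two in $W$ has exactly two middle elements. Intervals in $\PW$ are graded by length and shellable \cite[\S\S2.5, 2.7]{BB}. Shellability has the following consequence.

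\begin{lem}\label{conn}
Let $x<w$ in $\PW$. Join two coatoms of $[x,w]\cap\PW$ if they cover a common element of this poset. The resulting graph is connected.
\end{lem}

If $x\in\PW$ and $s\in S_P$, then $w\geq x$ if and only if $sw\geq x$, and no reduced word for $x$ begins with $s$. Hence if $x\leq w<sw$, then
\begin{equation}\label{Pinv}
\xi^x(s\w)=s\bigl(\xi^x(\w)\bigr),\qquad \nu^x(s\w)=s\bigl(\nu^x(\w)\bigr),\qquad |N_x(sw)|=|N_x(w)|.
\end{equation}
So both $(\star)$ and regularity need only be checked for $w\in\PW$.

\subsection{Cartan matrices and quantum numbers}\label{cartan}
Let $(a_{st})_{s,t\in S}$ be a matrix over $\Bbbk$ with $a_{ss}=2$. For $s\neq t$ set $[0]_s=0$, $[1]_s=1$, $[2]_s=-a_{st}$ and $[n+1]_s=[2]_s[n]_t-[n-1]_s$, and symmetrically for $[n]_t$. The quotient
\[
\qbin{j}{k}_s=\prod_{i=1}^k\frac{[j-k+i]_s}{[i]_s},
\]
formed with indeterminate entries, is an integer polynomial in $a_{st}$ and $a_{ts}$, so it can be evaluated in $\Bbbk$.

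We assume that $(a_{st})$ is a balanced Cartan matrix in the sense of \cite{Haz}. This means that $a_{st}=0$ if $m_{st}=2$, and that if $2<m=m_{st}<\infty$ then $[m-1]_s=[m-1]_t=1$ and $a_{st}a_{ts}$ is a root of the minimal polynomial of $4\cos^2(\pi/m)$. The geometric Cartan matrix, and any generalised Cartan matrix, give examples in every characteristic.

Choose linearly independent coroots $\alpha_s^\vee$ in a finite-dimensional space $V$ and linearly independent roots $\alpha_s\in V^*$, with $\langle\alpha_s^\vee,\alpha_t\rangle=a_{st}$. The coroot of $t\in T$ spans the line $(t-1)V$. The coroots of the word $sts\cdots$ are
\begin{equation}\label{dihroots}
\beta_i=[i]_t\,\alpha_s^\vee+[i-1]_s\,\alpha_t^\vee .
\end{equation}

\subsection{The anti-spherical category}
Let $\mathcal D$ be the Elias--Williamson category \cite{EW16} of this realisation, whose objects are the words in $S$. If $W$ has a parabolic subgroup of type $H_3$, we make the customary assumption that the corresponding Zamolodchikov relation exists, as in \cite{BHN} and \cite[\S2.1]{RV}. We write $*$ for the duality which flips diagrams, and $\spot_s:s\to\emptyset$ for the spot. Then $\spot_s\spot_s^*=\alpha_s$, and for $f\in V^*$ we have
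\begin{equation}\label{force}
f\otimes1_s-1_s\otimes s(f)=\langle\alpha_s^\vee,f\rangle\,\spot_s^*\spot_s,\qquad
f-s(f)=\langle\alpha_s^\vee,f\rangle\,\spot_s\spot_s^* .
\end{equation}
There is a functor from $\mathcal D$ to Bott--Samelson bimodules \cite{EW16,Abe21,Abe24}. The bimodule of a word of length $n$ has lowest degree $-n$, and that degree is spanned by $1^\otimes=1\otimes\cdots\otimes1$. The spots $\spot_s$ and the braid generators send $1^\otimes$ to $1^\otimes$.

The category $\mathcal H_{P\backslash W}$ is the quotient of $\mathcal D$ by the action of $V^*$ on the far left and by the words beginning with a letter of $S_P$. It depends only on the Cartan matrix \cite[\S1]{BHN}. A module $M$ is a contravariant linear functor on $\mathcal H_{P\backslash W}$, so it has a weight space $M(\uu)$ for each word $\uu$. We write $M^*$ for the dual module, and $M\langle1\rangle$ for $M$ with its degrees raised by one.

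\subsection{Light leaves and standard modules}
Given $\uu=s_1\cdots s_n$ and $\te\in\{0,1\}^n$, put $y_k=s_1^{e_1}\cdots s_k^{e_k}$. The $k$th step has type $Ue_k$ if $y_{k-1}s_k>y_{k-1}$, and type $De_k$ otherwise. We call $\te$ a \emph{tableau} of shape $y=y_n$ if $y_{k-1}s_k\in\PW$ for all $k$. Its light leaf $c_\te:\uu\to\y$ maps to a chosen reduced word for $y$ and has degree $\#U0-\#D0$. Thus
\begin{equation}\label{leafdeg}
n-\ell(y)-\deg c_\te=2(\#D0+\#D1),\qquad n-\ell(y)+\deg c_\te=2(\#U0+\#D1).
\end{equation}

\begin{thm}[\cite{EW16,LW22,BHN,Haz}]\label{basis}
The double leaves $c_\tf^*c_\te$, for pairs of tableaux of equal shape, form a cellular basis of $\mathcal H_{P\backslash W}$.
\end{thm}

The generality stated here is that of \cite{Haz}. For $y\in\PW$, the standard module $\Delta(y)$ is $\Hom(-,\y)$ modulo the double leaves of shape less than $y$. The space $\Delta(y)(\uu)$ has as a basis the light leaves of shape $y$. Passing from $P=1$ to general $P$ sends $\Delta(y)$ to $\Delta(y)$ if $y\in\PW$, and to zero otherwise. The cell form gives a map $\Delta(y)\to\Delta(y)^*$ whose image is the self-dual simple module $L(y)$. Any map $\Delta(w)\to\Delta(y)$ is zero unless $y\leq w$, and is a scalar if $y=w$. By \eqref{force}, $V^*$ also acts by zero on the far right of $\Delta(y)$ and $\Delta(y)^*$. Counting tableaux gives
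\begin{equation}\label{char}
\sum_y\dim\Delta(y)(\uu)\,(1\otimes y)=1\otimes(1+s_1)\cdots(1+s_n)\quad\text{in }\mathrm{sgn}\otimes_{\mathbb ZP}\mathbb ZW .
\end{equation}

We shall often use the following \emph{vanishing principle}. Suppose that $M$ vanishes on one reduced word for each $z\in\PW$ in a Bruhat ideal. Then it vanishes on every word whose subwords all have products in that ideal. To see this, expand the identity of the word in double leaves.

\begin{lem}\label{top}
Let $y\in\PW$, and let $\uu$ contain a reduced word for $y$ as a subword. All diagrams $\uu\to\y$ built from spots $\spot_s$ and braid generators have the same image $[\uu;y]$ in $\Delta(y)(\uu)$. If $\uu$ is a reduced word for $w$ and $[y,w]\subseteq\PW$, then $[\uu;y]\neq0$.
\end{lem}

\begin{proof}
First let $P=1$, and let $n$ be the length of $\uu$. By \eqref{leafdeg}, a leaf has degree $n-\ell(y)$ exactly when it has no $D$ steps. Reading $\uu$ from the right, we see that there is at most one such leaf $c_\te$ of shape $y$.

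For $\phi:\uu\to\y$ of degree $n-\ell(y)$ in $\mathcal D$, define a scalar by $\phi(1^\otimes)=\epsilon(\phi)1^\otimes$. For degree reasons, $\epsilon$ kills left multiples by $V^*$. It also kills a double leaf $c_\tf^*c_{\mathbf g}$ of shape $z<y$. Indeed, the first zero of $\tf$ has type $U0$, since $\y$ is reduced. So $\deg c_\tf>\ell(z)-\ell(y)$ by \eqref{leafdeg}. Hence $\deg c_{\mathbf g}<n-\ell(z)$, and $c_{\mathbf g}(1^\otimes)=0$. Therefore $\epsilon$ descends to the degree $n-\ell(y)$ part of $\Delta(y)(\uu)$, which has dimension at most one. It takes the value $1$ on all the diagrams in question, so they all equal $c_\te$.

For general $P$, the first claim follows by passing to the quotient. For the second it suffices to show that $\te$ is a tableau. If not, then $y_{k-1}s_k=sy_{k-1}$ for some $k$ and some $s\in S_P$. We have $e_k=0$, because $y_k$ is a prefix of $y\in\PW$. Changing $e_k$ to $1$ shows that $y<sy\leq w$, contradicting $[y,w]\subseteq\PW$.
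\end{proof}

For a reduced word $\w$ of $w\in\PW$ we write $[\w]=[\w;w]$. This element generates $\Delta(w)$ and has norm $1$ for the cell form.

\subsection{Branching rules}
Define an exact functor by $(\theta_sM)(\uu)=M(\uu s)$. Composing with $\spot_s$ or $\spot_s^*$ in the last position gives natural maps of degree one,
\[
\add:M\to\theta_sM\quad\text{(add a strand)},\qquad \rem:\theta_sM\to M\quad\text{(remove a strand)}.
\]
The map $\rem$ is onto on words ending in $s$, because a fork with a spot attached is the identity. Sorting light leaves by their last step gives the branching rules of \cite[\S1]{BHN}. If $ys\notin\PW$ then $\theta_s\Delta(y)=0$. If $y<ys$ both lie in $\PW$, there are exact sequences
\begin{gather}
0\to\Delta(y)\langle1\rangle\xrightarrow{\ \add\ }\theta_s\Delta(y)\to\Delta(ys)\to0,\label{br1}\\
0\to\Delta(y)\to\theta_s\Delta(ys)\xrightarrow{\ \rem\ }\Delta(ys)\langle-1\rangle\to0.\label{br2}
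\end{gather}
The outer terms correspond to the steps $U0$, $D1$ in \eqref{br1}, and to $U1$, $D0$ in \eqref{br2}.

\section{The construction and exactness of BGG complexes}

In this section we prove Theorem A.

\subsection{The BGG complex}
Let $y\lessdot w$ in $\PW$. Then $\Delta(y)(\w)$ is spanned by $[\w;y]$, in degree $1$. The assignment $[\w]\mapsto[\w;y]$ defines the Carter--Payne homomorphism $\varphi^w_y:\Delta(w)\langle1\rangle\to\Delta(y)$ of \cite{BHN}. To check that it is well defined, we need $[\w;y]c_\tf^*=0$ for every tableau $\tf$ of $\w$ of shape $z<w$. This element lies in $\Delta(y)(\z)$, which is zero unless $z=y$. If $z=y$ it has degree $2$, so it is again zero.

\begin{lem}\label{signs}
There are signs $\varepsilon(w,y)$ for the covers $y\lessdot w$ in $W$, and signs $\sigma(\uu)$ for the reduced words, with the following properties. The map $\partial w=\sum_{y\lessdot w}\varepsilon(w,y)y$ on $\mathbb ZW$ has square zero. If we put $\Phi(\uu)=\sigma(\uu)u$ for reduced $\uu$ and $\Phi(\uu)=0$ otherwise, then
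\[
\partial\Phi(\uu)=\sum_i(-1)^{i-1}\Phi(\uu\setminus i)\quad\text{for every word }\uu .
\]
\end{lem}

\begin{proof}
We use induction on the length $n$ of $\uu$, starting from $\sigma(\emptyset)=1$. By induction the right-hand side is a cycle. If $\uu$ is reduced, this cycle contains each coatom of $u$ with coefficient $\pm1$. We use one reduced word for $u$ to define $\partial u$. By Lemma \ref{conn}, any other reduced word gives $\pm\partial u$, and this defines $\sigma$. If $\uu$ is not reduced, all its reduced subwords of length $n-1$ represent the same element $y\neq1$, namely its Demazure product. As $\partial y\neq0$, the cycle vanishes.
\end{proof}

We give $C(x)$ the differential $\delta=\sum\varepsilon(w,y)\varphi^w_y$. For $P=1$ and $x=1$ we have $\delta^2=0$, since $\varphi^y_z\varphi^w_y[\w]=[\w;z]$ does not depend on $y$. The general case follows by factoring out the subcomplex of terms with $w\not\geq x$ and passing to the parabolic quotient.

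For $x\lessdot w$, the element $[\w;x]$ lies in the radical of the cell form, for degree reasons. So we have an augmented complex $C(x)\to L(x)\to0$. We fix $x$, write $C=C(x)$, and let $H=\bigoplus_{i\geq0}H_i$ be the homology of the augmented complex. We let $\psi$ be the composite $C\to L(x)\to C^*$. It is given by the cell form on $C_0=\Delta(x)$.

\subsection{Deformed Rouquier complexes}
Fix a reduced word $\w=s_1\cdots s_n$ for $w\in\PW$. Let $A$ be the localisation of $\Sym(V)$ at the ideal generated by $V$, and let $Q$ be its field of fractions. Let $M_\bullet$ be a complex of graded modules on which $V^*$ acts by zero on the far right. An element of degree $j$ in $M_i(\uu)$ is said to have \emph{level} $j-i$. On $C$, the level is simply the degree of the light leaf.

On $\bigoplus_IM(\w_I)$ define operators $\add_i$ and $\rem_i$, which add or remove the $i$th strand. We multiply each by the sign $(-1)^{|\{j\in I\,:\,j<i\}|}$, and declare it zero where it makes no sense. We put two differentials on $A\otimes\bigoplus_IM(\w_I)$:
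\[
\Gamma(M):\ \ \sum_i(\rem_i+\beta_i\add_i)+(-1)^{|I|}\delta,
\qquad\qquad
\Gamma'(M):\ \ \sum_i(\beta_i\rem_i+\add_i)+(-1)^{|I|}\delta .
\]
The square of either is $\sum_i\beta_i(\add_i\rem_i+\rem_i\add_i)$. Pair this with $f\in V^*$, and apply \eqref{force} at each position in turn. The sum telescopes to $f$ on the far left minus $w^{-1}(f)$ on the far right, and both of these act by zero. So $\Gamma(M)$ and $\Gamma'(M)$ are cochain complexes, graded by level. They are exact in $M$. Since $\add_i$ and $\rem_i$ are adjoint, we have
\begin{equation}\label{dual}
\Gamma(M^*)=\Hom_A(\Gamma'(M),A).
\end{equation}
Multiplication by $\prod_{i\notin I}\beta_i$ on the summand indexed by $I$ is a chain map $\rho:\Gamma(M)\to\Gamma'(M)$, and it is invertible over $Q$.

We write $\bar\Gamma$ and $\bar\Gamma'$ for the reductions modulo $V$. These make sense for every module. The first assertion below is a form of Rouquier's formula \cite{LW14}.

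\begin{lem}\label{stalk}
Let $y\in\PW$. The complex $\bar\Gamma'(\Delta(y))$ is acyclic if $y\neq w$. The complex $\bar\Gamma(\Delta(y))$ has no cohomology in negative levels.
\end{lem}

\begin{proof}
We use induction on $n$, the case $n=0$ being clear. Write $\w=\w's$. Then $\bar\Gamma'_{\w}(M)$ is the total complex obtained by applying $\bar\Gamma'_{\w'}$ to $\add:M\to\theta_sM$. Similarly $\bar\Gamma_{\w}(M)$ is obtained by applying $\bar\Gamma_{\w'}$ to $\rem:\theta_sM\to M$. Take $M=\Delta(y)$.

If $ys\notin\PW$, then $\theta_sM=0$ and $y\neq w'$, so both claims follow by induction.

If $y<ys\in\PW$, then \eqref{br1} gives $\bar\Gamma'_{\w}(M)\simeq\bar\Gamma'_{\w'}(\Delta(ys))$. This is acyclic because $ys\neq w'$. Also $\bar\Gamma_{\w}(M)$ is filtered by the values of $\bar\Gamma_{\w'}$ on $\Delta(y)\langle1\rangle$, $\Delta(ys)$ and $\Delta(y)$, which have no cohomology in negative levels.

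If $ys<y$, then \eqref{br2} gives $\bar\Gamma_{\w}(M)\simeq\bar\Gamma_{\w'}(\Delta(ys))$. Also $\bar\Gamma'_{\w}(M)$ is filtered by the values of $\bar\Gamma'_{\w'}$ on shifts of $\Delta(y)$ and $\Delta(ys)$. When $y\neq w$, neither $y$ nor $ys$ equals $w'$.
\end{proof}

Now suppose that $w\geq x$, and put $d=\ell(w)-\ell(x)$. Only the terms $\Delta(y)$ with $y\leq w$ contribute to $\Gamma'(C)$, and $\Gamma'(\Delta(w))=A[\w]$. By Lemma \ref{stalk} and Nakayama's lemma,
\begin{equation}\label{coef}
\text{taking the coefficient of $[\w]$ is a quasi-isomorphism }\Gamma'(C)\to A .
\end{equation}
We next record two Euler characteristics. Put $\chi_{\uu}(v)=\sum_{y\geq x}(-v)^{\ell(y)-\ell(x)}\dim_v\Delta(y)(\uu)$, and
\[
m_i=\sum_{I\not\ni i}\ \sum_{y\geq x}(-1)^{|I|-\ell(y)}\dim\Delta(y)(\w_I).
\]

\begin{lem}\label{euler}
We have $m_i=0$ if $t_i\in N_x(w)$, and $m_i=1$ otherwise. Moreover, the derivatives of the $\chi_{\w_I}$ at $v=1$ satisfy
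\[
\sum_I(-1)^{n-|I|}\chi'_{\w_I}(1)=(-1)^d\bigl(|N_x(w)|-\ell(x)\bigr).
\]
\end{lem}

\begin{proof}
Consider the functional on $\mathbb ZW$ which sends $g$ to $(-1)^{\ell(g)}$ if $g\geq x$, and to $0$ otherwise. It factors through $\mathrm{sgn}\otimes_{\mathbb ZP}\mathbb ZW$. By \eqref{char}, $m_i$ is its value on
\[
\prod_{j\neq i}\bigl(1-(1+s_j)\bigr)=(-1)^{n-1}t_iw .
\]
This proves the first claim. Lemma \ref{stalk} gives $\sum_I(-v)^{n-|I|}\chi_{\w_I}(v)=(-v)^d$. Differentiating at $v=1$, we find that the required sum equals $(-1)^d(d-\sum_im_i)$. Finally $\sum_im_i=n-|N_x(w)|$.
\end{proof}

\begin{cor}\label{WKreg}
If \textup{(WK)} holds, then $x$ is regular.
\end{cor}

\begin{proof}
Each $\chi_{\uu}$ is then the graded dimension of the self-dual space $L(x)(\uu)$, so $\chi'_{\uu}(1)=0$. Apply Lemma \ref{euler} and \eqref{Pinv}.
\end{proof}

\begin{lem}\label{cycle}
The following element is a cocycle of level $0$ in $\Gamma(C)$:
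\[
\gamma=\sum_I(-1)^{\binom{|I|}{2}}\sigma(\w_I)\,\beta_I\,[\w_I].
\]
Here $I$ runs over the subsets for which $\w_I$ is a reduced word for some $y\in\PW$ with $y\geq x$.
\end{lem}

\begin{proof}
By passing to quotients we may assume $P=1$ and $x=1$. Each $\rem_i$ kills $[\w_I]$, because $\Delta(y)$ vanishes on words shorter than $y$. The remaining terms lie in the spaces $A\otimes\Delta(y)(\w_J)$ with $|J|=\ell(y)+1$. By Lemma \ref{top}, the terms in this space are all multiples of $\beta_J[\w_J;y]$. Put $\uu=\w_J$ and $k=|J|$. The operators $\add_i$ contribute $(-1)^{\binom{k-1}2}$ times the coefficient of $y$ in $\sum_j(-1)^{j-1}\Phi(\uu\setminus j)$. The operator $\delta$ contributes $(-1)^{k+\binom k2}$ times the coefficient of $y$ in $\partial\Phi(\uu)$. These cancel by Lemma \ref{signs}.
\end{proof}

\subsection{The exactness criterion}
We use determinants of complexes \cite{KM}. Let $f$ be a map of bounded cochain complexes of finitely generated free $A$-modules which becomes a quasi-isomorphism over $Q$. It has a determinant $\det f\in Q^\times/A^\times$. This is multiplicative under composition and trivial on quasi-isomorphisms. If every component $f^\lambda$ is invertible over $Q$, then $\det f=\prod_\lambda(\det f^\lambda)^{(-1)^\lambda}$. If the cone of $f$ is homotopy equivalent to a matrix $G:A^r\to A^r$, placed in degrees $-1$ and $0$, then $\det f=\det G$.

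\begin{prop}\label{local}
Let $x\leq w$ in $\PW$. Suppose that $H(\z)=0$ for a reduced word $\z$ of each $z\in\PW$ with $z<w$. Then:
\begin{enumerate}
\item[(a)] $H(\w)$ is concentrated in levels $0$ and $1$;
\item[(b)] $\xi^x(\w)/\nu^x(\w)$ lies in $A$, and $H(\w)=0$ if and only if $(\star)$ holds for $\w$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $K$ be the cone of $\psi:C\to C^*$. The cohomology of $K(\uu)$ is the direct sum of $H(\uu)$, with its levels lowered by one, and the dual space $H(\uu)^*$. By the vanishing principle, $K(\w_I)$ is acyclic for every proper subset $I$. Therefore $\bar\Gamma(K)$ is quasi-isomorphic to $K(\w)$.

By Lemma \ref{stalk} and \eqref{dual}, neither $\bar\Gamma(C)$ nor $\bar\Gamma(C^*)$ has cohomology in negative levels. So $K(\w)$ has none below level $-1$. If $\lambda$ is a level of $H(\w)$, it follows that $\lambda-1\geq-1$ and $-\lambda\geq-1$. This proves (a).

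Put $r=\dim H(\w)$. By (a), the cohomology of $\bar\Gamma(K)$ has dimension $r$ in each of the levels $-1$ and $0$, and vanishes elsewhere. Since $A$ is local, $\Gamma(K)$ is homotopy equivalent to a matrix $G:A^r\to A^r$ whose entries lie in the maximal ideal. Thus $H(\w)=0$ if and only if $\det G$ is a unit.

We now compute $\det G$. Write $\xi=\xi^x(\w)$, $\nu=\nu^x(\w)$ and $\pi=\beta_1\cdots\beta_n$. View $\gamma$ as a chain map $A\to\Gamma(C)$. By \eqref{coef}, the class of $\rho\gamma$ is $\pi$ times a generator of the cohomology of $\Gamma'(C)$. So $\gamma$ is a quasi-isomorphism over $Q$, and $\det(\rho\gamma)=\pi$. By \eqref{leafdeg}, levels on $\Delta(y)(\w_I)$ have the parity of $|I|-\ell(y)$. Hence $\det\rho=\prod_i\beta_i^{m_i}$, which equals $\pi/\nu$ by Lemma \ref{euler}. Therefore $\det\gamma=\nu$.

By \eqref{dual} and \eqref{coef}, the cohomology of $\Gamma(C^*)$ is free of rank one and dual to that of $\Gamma'(C)$. We pair the cocycle $\psi\gamma$ with $\rho\gamma$. Only the terms in $C_0=\Delta(x)$ contribute, and we obtain
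\[
\langle\psi\gamma,\rho\gamma\rangle=\sum_{\w_I\text{ a reduced word for }x}\beta_I\cdot\pi=\xi\pi .
\]
So the class of $\psi\gamma$ is $\xi$ times a generator. If $\xi=0$, then $\Gamma(\psi)$ is not a quasi-isomorphism over $Q$, and $\det G=0$. Otherwise $\det G=\det(\psi\gamma)/\det\gamma$. In both cases $\det G$ equals $\xi/\nu$, up to a unit.

Finally, $\xi$ and $\nu$ are homogeneous. Comparing terms of lowest degree shows that $\xi/\nu$ is a unit of $A$ only if it is a non-zero scalar.
\end{proof}

\subsection{Uniqueness}
Let $X\to L(x)\to0$ be a complex with terms $X_i=\bigoplus_wM_{w,i}\otimes\Delta(w)$ for $i\geq0$, where the $M_{w,i}$ are vector spaces. The maps need not be homogeneous. The summands with $\ell(w)\leq N$ form a subcomplex $X^{\leq N}$, which agrees with $X$ on words of length at most $N$. We call $X$ \emph{minimal} if all the components $\Delta(w)\to\Delta(w)$ of its differential vanish.

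\begin{lem}\label{compare}
Suppose that $X$ is minimal, and that the augmented complex is exact on words of length at most $N$. Suppose also that $X^{\leq N-1}\cong C^{\leq N-1}$ over $L(x)$. Let $w\in\PW$ have length $N$, with $w>x$, and put $d=N-\ell(x)$. Then $H_i(\w)=0$ for $i\geq d-1$, and the differential of $X$ induces isomorphisms $M_{w,i+1}\cong H_i(\w)$ for $i\leq d-2$. If $H(\w)=0$ for all such $w$, then $X^{\leq N}\cong C^{\leq N}$ over $L(x)$.
\end{lem}

\begin{proof}
For any $w\in\PW$ of length $N$, let $Y$ be the complex $C^{\leq N-1}(\w)\to L(x)(\w)$. Exactness and minimality of $X$ show that its differential induces $M_{w,i+1}\cong H_i(Y)$ for all $i$. Thus $M_{w,\bullet}=0$ if $w\not\geq x$. If $w=x$, there is a single copy of $\Delta(x)$, in degree $0$, and it maps onto $L(x)$.

Let $w>x$. Then $H_i(Y)=H_i(\w)$ for $i\leq d-2$, and the last non-zero term of $Y$ is $C_{d-1}(\w)$. This has as a basis the elements $[\w;y]$, for the coatoms $y$ of $[x,w]\cap\PW$. Suppose that two coatoms cover a common $z$ in this poset. Then $[z,w]\subseteq\PW$, so $[\w;z]\neq0$ by Lemma \ref{top}. Hence, in a cycle, the coefficient of either coatom determines that of the other. By Lemma \ref{conn}, $H_{d-1}(Y)$ is spanned by the non-zero element $\delta[\w]$. So $H_i(\w)=0$ for $i\geq d-1$, and $M_{w,d}$ is a line mapping to $\Bbbk\,\delta[\w]$. A map from $\Delta(w)$ is determined by its value on $[\w]$, and the last claim follows.
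\end{proof}

\begin{proof}[Proof of Theorem A]
If $w\not\geq x$ then $H(\w)=0$ trivially. By induction on length, Proposition \ref{local} and the vanishing principle show that (2) holds if $(\star)$ holds for one reduced word of each $w\geq x$ in $\PW$. They also show that (2) implies $(\star)$ for every such word. By \eqref{Pinv}, we may pass from $\PW$ to $W$ for a suitable choice of words. The resulting condition does not involve $P$, so the case $P=1$ extends it to all reduced words. Thus (2) and (3) are equivalent.

Clearly (2) implies (1) and (WK). A BGG resolution $X$ is minimal, and it has $M_{w,i}=0$ unless $i=\ell(w)-\ell(x)$. By Lemma \ref{compare} and induction on $N$, we get $X\cong C$. So (1) implies (2).
\end{proof}

\section{The classification of BGG resolutions}

We now solve the criterion and prove Theorem B.

\subsection{Dihedral and finite groups}

\begin{lem}\label{sep}
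Suppose that the realisation is separated, and that $|N_x(z)|=\ell(x)$ for all $z\in[x,w]$. Then $(\star)$ holds for every reduced word of every $z\in[x,w]$.
\end{lem}

\begin{proof}
Take $P=1$ and use induction on $\ell(w)$, the case $w=x$ being clear. By Proposition \ref{local}, $\xi^x(\w)/\nu^x(\w)$ lies in $A$. It is homogeneous of degree zero, so it is a scalar. It remains to show that it is non-zero.

Choose $i$ such that $\w\setminus i$ is a reduced word for an element $\geq x$. The reflection $t_i$ acts trivially modulo $\beta_i$. So the coroots of $\w\setminus i$ are congruent to the $\beta_j$ with $j\neq i$, and $\xi^x(\w)\equiv\xi^x(\w\setminus i)$ modulo $\beta_i$. By induction, the latter is congruent to a non-zero multiple of a product of some of these $\beta_j$. This is non-zero modulo $\beta_i$, because the realisation is separated.
\end{proof}

\begin{proof}[Proof of Theorem B(b)]
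The case $x=w_0$ is trivial. Otherwise $tx>x$, so by \eqref{Pinv} we need only consider the words $\w_n=sts\cdots$ of length $n$, with $k\leq n<m$. Write $n=k+2a$ or $n=k+2a+1$. Deleting one letter and cancelling shows that
\[
N_x(w_n)=\{t_{a+1},\dots,t_{a+k}\}.
\]
In particular, $x$ is regular. The polynomial $\xi^x(\w_n)$ also depends only on $a$, because a reduced subword for $x$ must end in a position congruent to $k$ modulo $2$.

We compute first with $m=\infty$ and indeterminate $a_{st}$, $a_{ts}$. This realisation is separated, so Lemma \ref{sep} gives $\xi^x(\w_n)=c_a\beta_{a+1}\cdots\beta_{a+k}$, with $c_0=1$. Let $a\geq1$ and work modulo $\beta_1=\alpha_s^\vee$. The surviving subwords use neither of the first two letters, and therefore
\[
c_a\,\beta_{a+1}\cdots\beta_{a+k}\equiv c_{a-1}\,\beta_{a+2}\cdots\beta_{a+k+1}.
\]
By \eqref{dihroots} this says that $c_a[a]_s=c_{a-1}[a+k]_s$. Hence $c_a=\qbin{a+k}{k}_s$. The resulting polynomial identity specialises to $\Bbbk$. Put $j=a+k$ and apply Theorem A.
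\end{proof}

\begin{proof}[Proof of Theorem B(c)]
In a finite Coxeter group, any two reflections lie in a conjugate of a standard parabolic subgroup of rank two. By \eqref{dihroots}, the realisation is therefore separated provided that $[k]_s\neq0$ for all $s\neq t$ and $0<k<m_{st}$. This is automatic if $m_{st}\leq3$. If $m_{st}=5$, then $[4]_s=1$ and $[3]_s=[2]_s$, which is invertible. If $m_{st}=4$, then $[3]_s=1$ and $[2]_s[2]_t=2$.

So the realisations in (c) are separated. By Lemma \ref{sep} and Theorem A, $L(x)$ has a BGG resolution if and only if $x$ is regular. Multiplying by $w_0$ turns regularity into the condition that
\[
|\{t\in T: z<tz\leq w_0x\}|=\ell(w_0x)-\ell(z)\quad\text{for all }z\leq w_0x .
\]
This is equivalent to rational smoothness by the Carrell--Peterson criterion \cite{Car}, whose positivity hypothesis holds by \cite{EW14}.
\end{proof}

\begin{proof}[Proof of Theorem B(d)]
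Let $m_{st}=4$ and write $a_{st}=-X$, $a_{ts}=-Y$. Our Cartan matrix is a specialisation of the one over $\mathbb Z[X,Y]/(XY-2)$. At $(X,Y)=(2,1)$, the coroots form the root system in which $s$ is long. Kumar's criterion \cite[Theorem 5.5]{Kum}, combined with Billey's formula \cite{Bil}, says that $\overline{B^-xB}/B$ is smooth for this root system if and only if $\xi^x(\w)=\nu^x(\w)$ over $\mathbb Z$ for all $w\geq x$. The same holds at $(1,2)$ with $t$ long. At least one of $X$, $Y$ vanishes in $\Bbbk$. So each of the two conditions that we must compare implies that $x$ is regular, and we may assume this.

At $(2,1)$, Lemma \ref{sep} over $\mathbb Q$ shows that $\xi^x(\w)/\nu^x(\w)$ is a positive rational number. It is an integer by Gauss's lemma, because coroots are primitive in the coroot lattice. By Lemma \ref{sep} in odd characteristics, it has no odd prime factor. So it equals $2^i$ for some $i\geq0$. Similarly, the ratio at $(1,2)$ is some $2^j$.

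Varying $X$ amounts to rescaling the coroots of one conjugacy class of reflections. All reduced words for $x$ contain equally many letters from that class. So the generic ratio is a constant times a power of $X$, and it must therefore equal $X^iY^j$. Thus $(\star)$ holds over $\Bbbk$ exactly when $X^iY^j\neq0$ in $\Bbbk$. This is the stated condition.
\end{proof}

\subsection{Infinite groups}
By Theorem A and Corollary \ref{WKreg}, part (a) of Theorem B follows from the next result, which concerns only the Bruhat order.

\begin{thm}\label{infinite}
If $W$ is infinite and irreducible, of rank at least $3$, then the identity is its only regular element.
\end{thm}

In this subsection, roots are taken in the real geometric representation. We write $B$ for its bilinear form and $e_s$ for its simple roots, with $B(e_s,e_s)=1$. We need the following facts, due to Dyer \cite{Dy90,Dy91}.

A reflection subgroup $W'$ is a Coxeter group, with canonical generators and with reflections $W'\cap T$. The roots of two canonical generators have inner product $-\cos(\pi/m)$ if their product has finite order $m$, and at most $-1$ otherwise. Each coset of $W'$ has a unique shortest element $y$, and $u\mapsto uy$ identifies the directed Bruhat graph of $W'$ with that of $W'y$. We use this to transport the length function of $W'$ to the coset. For a subspace $U$, let $W_U$ be generated by the reflections whose roots lie in $U$; it contains no other reflections. Two distinct reflections lie in a unique maximal dihedral reflection subgroup, namely $W_U$ for the plane $U$ spanned by their roots.

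Put $Z=\{w:w\geq x\}$, and let $D$ be a maximal dihedral reflection subgroup. We say that a coset $Dy$ is \emph{split at $k$} if it has two elements of $D$-length $k$, and $Z\cap Dy$ consists of the elements of $D$-length at least $k$. The comparison of degrees plane by plane in the next proof is in the spirit of Dyer's work, and a closely related comparison is made by Gaetz--Gao \cite[\S3]{GG}.

\begin{lem}\label{split}
If $x$ is regular, then no coset is split.
\end{lem}

\begin{proof}
Suppose otherwise. Among all cosets $Dy$ split at some $k$, and all their elements $w$ of $D$-length $k+1$, make a choice with $\ell(w)$ minimal. Let $w'=tw$, with $t\in D\cap T$, have $D$-length $k$. Then $w,w'\in Z$ and $w'<w$. The set $T\setminus\{t\}$ is partitioned by the maximal dihedral subgroups $E$ containing $t$.

Fix such an $E$, and put $F=Ew\setminus Z$. The number $|N_x(w')\cap E|$ counts the elements of $F$ whose $E$-length has the same parity as that of $w$. The number $|N_x(w)\cap E|$ counts the others. Now $Z\cap Ew$ is an upper set with at least two elements in a dihedral group. If the coset is not split, then $F$ has equally many elements of each parity.

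If the coset is split at $k'$, then $F$ has one more element of the parity of $k'+1$ than of the other parity. In this case $w$ has $E$-length greater than $k'$, because $w'\in Z$. By the minimality of $\ell(w)$, its $E$-length is exactly $k'+1$.

So $|N_x(w')\cap E|\geq|N_x(w)\cap E|$ for every $E$, with strict inequality for $E=D$. Hence $|N_x(w')|>|N_x(w)|$, and $x$ is not regular.
\end{proof}

\begin{lem}\label{rank3}
Let $W$ be infinite and irreducible of rank $3$, and let $x\in W$. Then there is a maximal dihedral reflection subgroup all of whose reflections are $\geq x$.
\end{lem}

\begin{proof}
Suppose first that every $m_{st}$ is finite. Every sufficiently long reduced word then contains all three letters, so all sufficiently long elements are $\geq x$. Thus the set $R$ of roots whose reflections are not $\geq x$ is finite. Assume, for a contradiction, that every plane spanned by two roots meets $R$.

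A plane containing all but finitely many roots would be $W$-stable, which is impossible as $W$ is irreducible. So there is a basis of roots $\eta_1,\eta_2,\eta_3$ outside $R$. Each $\eta_i$ lies in only finitely many planes spanned by roots, since each such plane is spanned by $\eta_i$ and an element of $R$. Every root $\zeta$ lies outside $\langle\eta_i,\eta_j\rangle$ for some $i\neq j$, and then it spans $\langle\eta_i,\zeta\rangle\cap\langle\eta_j,\zeta\rangle$. So there are only finitely many roots, a contradiction.

Otherwise we may write $S=\{r,s,t\}$ with $m_{rs}=\infty$ and $m_{rt}\geq3$. Put $\kappa=2\cos(\pi/m_{rt})\geq1$ and $\mu=2\cos(\pi/m_{st})\geq0$. Give a positive root $\eta$ the coordinates
\[
(a,b,c)=-2\bigl(B(\eta,e_r),B(\eta,e_s),B(\eta,e_t)\bigr).
\]
The generators $r$, $s$, $t$ send these coordinates to
\[
(-a,\,b+2a,\,c+\kappa a),\qquad(a+2b,\,-b,\,c+\mu b),\qquad(a+\kappa c,\,b+\mu c,\,-c)
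\]
respectively. Call a move \emph{increasing} if the corresponding coordinate is positive. An increasing move keeps the root positive and increases the length of its reflection by $2$.

Let $\mathcal K$ be the cone given by $a>0$, $a+b\geq0$ and $a+c>0$. The roots $e_s$ and $e_t$ have coordinates $(2,-2,\mu)$ and $(\kappa,\mu,-2)$. For both of them the moves $r$, then $s$, are increasing. They lead to
\[
(2,\,-2,\,2\kappa+3\mu)\quad\text{and}\quad\bigl(3\kappa+2\mu,\,-2\kappa-\mu,\,\kappa^2-2+\mu(2\kappa+\mu)\bigr),
\]
which lie in $\mathcal K$. Starting from any point of $\mathcal K$, the moves $r$, $s$, $t$ are increasing in turn and return to $\mathcal K$. Indeed, after $r$ we have $b_1\geq a>0$ and $c_1>0$. After $s$ we have $a_2\geq b_1=-b_2$ and $c_2>0$. After $t$ we have $a_3+b_3\geq a_2+b_2\geq0$ and $a_3+c_3\geq a_2>0$.

Let $g=(tsr)^Nsr$ with $N\geq\ell(x)$. Then $gsg^{-1}$ and $gtg^{-1}$ have reduced words containing $(tsr)^N$, so both are $\geq x$. Since $ge_s$ and $ge_t$ are positive, these two reflections are the canonical generators of $g\langle s,t\rangle g^{-1}$. This subgroup has the required property.
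\end{proof}

\begin{proof}[Proof of Theorem \ref{infinite}]
Let $x\neq1$, and choose $s\in S$ with $sx<x$. The orbit $We_s$ spans the geometric representation, so it is infinite. By Brink--Howlett \cite{BrH} (see \cite[\S4.7]{BB}), all but finitely many positive roots dominate another positive root, and two such roots have inner product at least $1$. Hence there is a root $\eta\neq\pm e_s$ with $|B(e_s,\eta)|\geq1$. Since $W$ is irreducible of rank at least $3$, some simple root $\zeta$ is neither contained in nor orthogonal to $\langle e_s,\eta\rangle$. Put $U=\langle e_s,\eta,\zeta\rangle$.

The irreducible component of $W_U$ containing $s$ has $\eta$ and $\zeta$ among its roots, so its rank is at least $3$. Choose three of its canonical generators which include $s$ and form a connected diagram. Let $W'$ be the subgroup they generate. If $W'$ were finite, their roots would be a basis of $U$ with positive definite Gram matrix. This contradicts $|B(e_s,\eta)|\geq1$. So $W'$ is infinite and irreducible of rank $3$.

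Write $x=x'y$, where $y$ is the shortest element of $W'x$. Since $sx$ lies in this coset, $y$ is shorter than $x$, and so $y\notin Z$. Lemma \ref{rank3} gives a maximal dihedral reflection subgroup $D$ of $W'$ whose reflections are all $\geq x'$ in $W'$. As $W'$ is a standard parabolic subgroup of $W_U$, the subgroup $D$ is maximal dihedral in $W_U$, and hence in $W$. We have $ry\geq x$ for every reflection $r\in D$. So $Dy$ is split at $1$, and $x$ is not regular by Lemma \ref{split}.
\end{proof}

\section{Other resolutions by standard modules}

We finish by proving Theorem C.

\begin{lem}\label{homs}
Let $w\neq y$ in $\PW$, and let $f:\Delta(w)\to\Delta(y)$ be non-zero and homogeneous. Then $\deg f\geq1$. If $P=1$ or the realisation is separated, and $\deg f=1$, then $y\lessdot w$.
\end{lem}

\begin{proof}
We use induction on $\ell(w)$. Choose $s$ with $ws<w$, and restrict $\theta_sf$ to the submodule $\Delta(ws)$ of $\theta_s\Delta(w)$ given by \eqref{br2}. This yields a non-zero map, of the same degree, from $\Delta(ws)$ to the kernel of $\rem:\theta_s\Delta(y)\to\Delta(y)$. In particular $ys\in\PW$. If $ys<y$, this kernel is $\Delta(ys)$, and both claims follow by induction.

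Suppose that $ys>y$. In \eqref{br1}, the map $\rem$ kills the submodule and induces $\varphi^{ys}_y$ on the quotient. So we obtain either a non-zero map $\Delta(ws)\to\Delta(y)$ of degree $\deg f-1$, or a non-zero map $\Delta(ws)\to\ker\varphi^{ys}_y$ of degree $\deg f$. In both cases $\deg f\geq1$ by induction.

Now let $\deg f=1$. In the first case $ws=y$, as required. In the second case, induction gives $ys\lessdot ws$ and $\varphi^{ys}_y\varphi^{ws}_{ys}=0$. If $P=1$, this contradicts Lemma \ref{top}.

Suppose instead that the realisation is separated. Put $z=ys$, so that $\ell(w)-\ell(z)=2$. Since $\rem$ is onto on words ending in $s$, the image of $f$ lies in that of $\varphi^z_y$. Hence $L(w)$ occurs in degree $0$ in the radical of $\Delta(z)$. On the other hand, $|N_z(u)|=\ell(z)$ for all $u\in[z,w]$, because this interval has two middle elements. By Lemma \ref{sep} and Proposition \ref{local}, $C(z)$ is exact at $\w$. So the radical of $\Delta(z)(\w)$ is the image of $C_1(z)(\w)$, which lies in degree $2$. This is a contradiction.
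\end{proof}

\begin{proof}[Proof of Theorem C]
Let $X$ be the given resolution and fix $N_0$. By Gaussian elimination, $X^{\leq N_0}$ is homotopy equivalent to a minimal complex, which we again call $X$. It is exact on words of length at most $N_0$. We show by induction that $X^{\leq N}\cong C^{\leq N}$ for $N\leq N_0$. Since $N_0$ is arbitrary, this gives $H=0$.

Assume the claim for $N-1$, so that $H$ vanishes on words of length less than $N$. Let $w>x$ have length $N$, and put $d=N-\ell(x)$. By Lemma \ref{compare}, it suffices to show that $H(\w)=0$. That lemma also shows that $H_i(\w)=0$ for $i\geq d-1$, and that for $i\leq d-2$ the space $H_i(\w)$ is spanned by the images of $[\w]$ under homomorphisms $\Delta(w)\to C_i$. We may take these homomorphisms to be homogeneous. By Lemma \ref{homs} and Proposition \ref{local}(a), $H(\w)$ is concentrated in level $1$. If $P=1$ or the realisation is separated, the second part of Lemma \ref{homs} now gives $H(\w)=0$.

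Suppose that $x$ is regular. For proper subsets $I$ we have $\chi_{\w_I}=\dim_vL(x)(\w_I)$. So Lemma \ref{euler} gives $\chi'_{\w}(1)=0$. As $H_i(\w)$ lies in degree $i+1$, this reads
\[
\sum_i(-1)^i(i+1)\dim H_i(\w)=0.
\]
All degrees in $C(\w)$ have the parity of $d$, so all the terms have the same sign. Hence $H(\w)=0$.

The last assertion of the theorem is Example \ref{exotic} below.
\end{proof}

The following corollary strengthens the non-existence result at the end of \cite[\S2]{BHN}.

\begin{cor}
Let $W=\widehat{\mathfrak S}_2$, with its usual Cartan matrix, and let $p>0$. For any $P$, the only simple module with a resolution by direct sums of standard modules is $L(1)$.
\end{cor}

\begin{proof}
Every element of $W$ is regular, so Theorem C applies. In Theorem B(b) the binomial coefficients are the ordinary ones, and $\binom{p^e}{k}=0$ in $\Bbbk$ whenever $0<k<p^e$.
\end{proof}

\begin{eg}\label{exotic}
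Let $p=2$ and let $W$ be of type $B_3$. We write $i$ for the generator $s_i$, with $m_{12}=3$ and $m_{23}=4$. Take $a_{23}=0$ and $a_{32}=a_{12}=a_{21}=-1$. Let $P=\langle s_1,s_3\rangle$ and $x=232$. The table lists the elements of $\PW$ that are $\geq x$, with the graded dimensions of their standard modules at $\w=2321232$. These are found by counting tableaux.
\[
\begin{array}{c|cc|cc|c|c}
x&y=2321&y'=2312&z=23212&z'=23123&u=232123&w\\ \hline
2+v^2&v&2v&1&0&v&1
\end{array}
\]
Condition $(\star)$ holds below $w$. For $x$, $y$, $y'$ and $z'$ there is only one reduced subword for $x$. For $z$ and $u$ we have $\xi^x=\beta_1\beta_2(\beta_3+\beta_5)=\beta_1\beta_2\beta_4=\nu^x$. So Proposition \ref{local}(a) applies at $\w$, and $H_0(\w)$ vanishes in degree $2$.

The leaves of shape $x$ and degree $0$ are $c=c_{1000011}$ and $c'=c_{1110101}$. Evaluating a loop of colour $s$ around a barbell of colour $t$ gives $a_{st}$. So $\langle c,c\rangle=a_{23}a_{21}=0$ and $\langle c,c'\rangle=a_{21}\neq0$. The form is thus non-degenerate in degree $0$, and $H_0(\w)=0$.

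Let $b=c_{1111100}$, which spans $\Delta(z)(\w)=C_2(\w)$. Then $\varphi^z_y(b)=c_{1111101}$ and $\varphi^z_{y'}(b)=c_{1101100}$ are both non-zero. Also $\delta:C_4(\w)\to C_3(\w)$ is an isomorphism. Counting dimensions, we find that $H(\w)=H_1(\w)$ is one-dimensional. So $L(x)$ has no BGG resolution.

However, $bb^*=a_{23}\cdot1=0$, and $\Delta(y)(\uu)=0$ because $ys_3\notin\PW$. It follows that $\varphi^z_y(b)$ is killed by the flip of every leaf of $\w$ of shape less than $w$. It therefore defines a homomorphism $f:\Delta(w)\to\Delta(y)$ of degree $1$. There is no non-zero map $\Delta(w)\to\Delta(x)$. Indeed, three applications of the first step in the proof of Lemma \ref{homs} would give a non-zero map $\Delta(y)\to\Delta(1_W)$, whereas $\Delta(1_W)$ vanishes on words ending in $s_1$.

So $f([\w])$ is a cycle in $C_1(\w)$. It is not a multiple of $\delta b$, because it has no component in $\Delta(y')$. Now adjoin a summand $\Delta(w)\langle2\rangle$ to $C_2$, mapping by $f$. Since $w$ is the largest element of $\PW$, the vanishing principle shows that the result is a resolution of $L(x)$ by direct sums of standard modules.
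\end{eg}

\end{document}
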